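\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\td}{\mathrm{td}}

\title{The First Order Definability\\ of Graphs with Separators\\
via One Explicit Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D(G)$ be the least quantifier rank of a first order sentence whose only
model, up to isomorphism, is the $n$-vertex graph $G$. Verbitsky proved that
$\D(G)=O(\log n)$ for bounded degree trees and for Hamiltonian outerplanar
graphs, and that $\D(G)=O(\sqrt n)$ for connected graphs with a fixed excluded
minor and degree $O(\sqrt n/\log n)$. We give a short common proof of these
bounds. It improves the constants, needs only two quantifier alternations in
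every case, and allows degree $O(\sqrt n)$ in the last bound, which is best
possible.

A defining sentence is read off an elimination tree of $G$ and verified by one
induction. Separators serve only to make the tree shallow.
\end{abstract}

\section{Introduction}

We consider first order sentences about graphs, written with the adjacency
symbol $E$ and equality. A sentence \emph{defines} $G$ if the graphs satisfying
it are exactly those isomorphic to $G$. We write $\D(G)$ for the least
quantifier rank of such a sentence, and $\D_a(G)$ for the least rank when only
$a$ alternations of quantifiers are permitted.

Paths and cycles of order $n$ need rank $\log n-O(1)$ (see \cite{Spe}).
Verbitsky \cite{Ver} showed that logarithmic rank suffices for two much wider
classes, and that rank $O(\sqrt n)$ suffices for a third. His Theorems 4.1, 4.3,
and 5.5 give the following bounds. For a tree of maximum degree $d\ge2$,
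\begin{equation}\label{eq:v1}
\D_2(G)<\Bigl(\frac{d+1}{\log(3/2)}+1\Bigr)\log n+d+2 .
\end{equation}
For a Hamiltonian outerplanar graph,
\begin{equation}\label{eq:v2}
\D_2(G)<\Bigl(\frac{12}{\log(3/2)}+1\Bigr)\log n+9 .
\end{equation}
For a connected graph of maximum degree $\Delta$ without a $K_h$ minor,
\begin{equation}\label{eq:v3}
\D_{2\log n+1}(G)<(2+\sqrt2)h^{3/2}\sqrt n+(\Delta+2)(\log n+1)+1 ,
\end{equation}
and there are variants of \eqref{eq:v3} for planar graphs and graphs of given
genus.

The proof in \cite{Ver} analyzes two recursive families of strategies in the
Ehrenfeucht game on colored graphs. It needs a lemma confining the play to a
pair of components. For \eqref{eq:v2} it also needs a separator theorem, proved
by case analysis, for Hamiltonian outerplanar graphs with up to two edges
deleted.

We obtain all these bounds, in a stronger form, without any of this apparatus.
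We write down one sentence, valid for every connected graph. It removes vertices
one at a time and describes the components that arise. Two observations keep the
argument short.

First, the sentence must ensure that different components of $G$ are matched
with different components of a model. This is automatic for components of
different orders. For components of the same order it suffices to name one
vertex in each of them simultaneously. Thus we never compare isomorphism types
or count their multiplicities.

Second, the named vertices are counted along a whole branch of the recursion at
once. In a Hamiltonian graph, removing $k\ge1$ vertices leaves at most $k$
components, so the extra names at most double the count. This replaces the case
analysis of outerplanar graphs.

In terms of the tree-depth $\td(G)$, the outcome is
\[
\D_2(G)\le \td(G)+O\Bigl(\frac{\Delta\log n}{\log\Delta}\Bigr)
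\qquad\mbox{and}\qquad
\D_2(G)<2\,\td(G)+\log n+2
\]
for connected and for Hamiltonian graphs respectively. The proof of these two
inequalities uses no outside result. Classical separator theorems then bound
$\td(G)$.

\medskip
{\bf Related work.}
Recursion over the components left by a separator comes from Cai, F\"urer, and
Immerman \cite{CFI}, who had counting quantifiers, and from \cite{Ver}. For
trees, Bohman et al.\ \cite{BFL} have a short game argument that gives
$\D(G)=O(\Delta\log n/\log\Delta)$, with a better constant than ours for large
$\Delta$ but without a constant bound on alternation; see also the survey
\cite{PV}. We borrow their observation that many equal components must be small.
Induction on tree-depth is a familiar tool in first order logic, see Elberfeld,
Grohe, and Tantau \cite{EGT}. In particular, Ra{\ss}mann, Schindling, and
Schweitzer \cite[Theorem 6.3]{RSS} show that rank $\td(G)+1$ suffices if
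counting quantifiers are allowed. For 3-connected planar graphs, a different and
longer argument of Verbitsky \cite{Ver2} gives $\D(G)=O(\log n)$.

\medskip
Section \ref{s:prel} fixes the terminology. The sentence is constructed and
analyzed in Section \ref{s:formula}. We deduce \eqref{eq:v1} and \eqref{eq:v2}
in Section \ref{s:hop}, and \eqref{eq:v3} with its variants in
Section~\ref{s:minor}.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}

Graphs are finite, simple, and non-empty. The letters $n$ and $\Delta$ stand for
the order and the maximum degree of $G$, and logarithms are binary. For
$F\subseteq V(G)$, let $G[F]$ be the induced subgraph, and let $\Gamma(F)$ be the
set of vertices outside $F$ that have a neighbor in $F$. A \emph{partial
isomorphism} from $G$ to $G'$ is an injection of a subset of $V(G)$ into $V(G')$
that preserves adjacency and non-adjacency.

Following \cite{AST}, an \emph{$X$-flap} is the vertex set of a component of
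$G-X$. So a non-empty set $F$ is an $X$-flap exactly when $G[F]$ is connected,
$F\cap X=\emptyset$, and $\Gamma(F)\subseteq X$. The set $X$ is an
\emph{$\epsilon$-separator} if no $X$-flap has more than $\epsilon n$ vertices.

\begin{definition}
An \emph{elimination tree} of a connected graph $G$ is a rooted tree on $V(G)$
built as follows. Choose a root $r$, take an elimination tree of each component
of $G-r$, and make the roots of these trees the children of $r$. The
\emph{height} is the largest number of vertices on a path starting at the root.
The \emph{tree-depth} $\td(G)$ is the least possible height (cf.\ \cite{NO}).
\end{definition}

Given such a tree, let $F_v$ consist of $v$ and its descendants, let $P_v$
consist of $v$ and its ancestors, and let $c_v$ be the number of children of
$v$. We need two properties.
\begin{itemize}
\item[(T1)] $G[F_v]$ is connected, and the components of $G[F_v]-v$ are the
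graphs $G[F_u]$ for the children $u$ of $v$. Hence each such $F_u$ contains a
neighbor of $v$, and $c_v\le\Delta$.
\item[(T2)] $\Gamma(F_v)\subseteq P_v\setminus\{v\}$.
\end{itemize}
The first holds by definition. The second follows by induction from the root,
since $\Gamma(F_u)\subseteq\Gamma(F_v)\cup\{v\}$ for a child $u$ of $v$.

The next lemma is standard (cf.\ \cite{BGHK}).

\begin{lemma}\label{lem:height}
Let $0<\epsilon<1$ and let $k$ be a non-decreasing positive function on
$[1,\infty)$. Suppose that $G$ is connected and that each connected induced
subgraph of $G$, of order $m$ say, has an $\epsilon$-separator of size at most
$k(m)$. Then
\[
\td(G)\le\sum_{i\ge0:\ \epsilon^in\ge1}k(\epsilon^in).
\]
\end{lemma}

\begin{proof}
Call the sum $\sigma(n)$. The function $\sigma$ is non-decreasing and
$\sigma(n)=k(n)+\sigma(\epsilon n)$. Take an $\epsilon$-separator $S$ of $G$
with $|S|\le k(n)$. Build an elimination tree from the top, choosing the root of
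the current component in $S$ whenever possible. On each branch, after at most
$|S|$ steps, either nothing remains or the current component is an $S$-flap. By
induction on $n$, this flap has an elimination tree of height at most
$\sigma(\epsilon n)$.
\end{proof}

\subsection{Logic}

Our formulas are in negation normal form: they are built from atomic and negated
atomic formulas by $\wedge$, $\vee$, $\exists$, and $\forall$. The
\emph{quantifier rank} is the largest length of a chain of nested quantifiers.
The \emph{alternation number} is the largest number of changes between $\exists$
and $\forall$ in such a chain. Empty conjunctions are true and empty
disjunctions are false.

Fix $G$ and reserve a variable $x_w$ for each $w\in V(G)$. A map
$\phi:X\to V(G')$, where $X\subseteq V(G)$, will be regarded as the assignment
$x_w\mapsto\phi(w)$. We use the usual halving formulas for reachability (see
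e.g.\ \cite{PV}):
\begin{align*}
L^X_0(y,z)&=\bigl(y=z\vee E(y,z)\bigr)\wedge
\bigwedge_{w\in X}(y\ne x_w\wedge z\ne x_w),\\
L^X_{i+1}(y,z)&=\exists t\,\bigl(L^X_i(y,t)\wedge L^X_i(t,z)\bigr).
\end{align*}
Put $\ell=\lceil\log n\rceil$ and $L^X=L^X_\ell$. This existential formula of
rank $\ell$ says that $y$ and $z$ are joined by a path of length at most
$2^\ell$ that avoids $\phi(X)$. In any graph $G'$ it therefore implies that $y$
and $z$ lie in a common $\phi(X)$-flap. In $G$ itself the converse is also true.

\section{A defining sentence based on an elimination tree}\label{s:formula}

Let $G$ be connected, and fix an elimination tree of height $\td(G)$ with root
$r$. Divide the children of each vertex into \emph{groups}, putting $u$ and $w$
in the same group when $|F_u|=|F_w|$. Define sets $X_v$ from the top down:
\[
X_r=\{r\},\qquad X_u=X_v\cup K\quad
\mbox{if $u$ lies in the group $K$ of children of $v$.}
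\]
Thus $X_v$ consists of the vertices of $P_v$ and some of their siblings. In
particular, $P_v\subseteq X_v$ and $X_v\cap F_v=\{v\}$.

For each $v$ we define three formulas with free variables $x_w$, $w\in X_v$. Let
$A_v$ be the quantifier-free formula saying that $w\mapsto x_w$ is a partial
isomorphism with domain $X_v$. Let
\[
B_v=\forall y_0\ldots\forall y_{c_v}\Bigl(
\bigvee_i\neg E(x_v,y_i)\ \vee\ \bigvee_i\bigvee_{w\in X_v}y_i=x_w\ \vee\
\bigvee_{i<j}L^{X_v}(y_i,y_j)\Bigr).
\]
If $\phi$ satisfies $B_v$ in a graph $G'$, then $\phi(v)$ has neighbors in at
most $c_v$ of the $\phi(X_v)$-flaps. Finally, from the leaves up, let
\[
\Phi_v=A_v\wedge B_v\wedge
\bigwedge_K\ \exists(x_u)_{u\in K}\ \bigwedge_{u\in K}\Phi_u ,
\]
where $K$ runs over the groups of children of $v$, and $\exists(x_u)_{u\in K}$
is a block of $|K|$ existential quantifiers.

\begin{lemma}\label{lem:main}
If $\phi:X_v\to V(G')$ satisfies $\Phi_v$ in a graph $G'$, then $\phi$ extends
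to a partial isomorphism $\psi$ with domain $X_v\cup F_v$ such that
$\Gamma(\psi(F_v))\subseteq\phi(X_v)$.
\end{lemma}

\begin{proof}
We use induction on $|F_v|$; the argument includes the case of a leaf. Put
$X'=\phi(X_v)$. By $A_v$, the map $\phi$ is a partial isomorphism. For each
group $K$ of children of $v$, choose an extension $\phi_K$ of $\phi$ to
$X_v\cup K$ that satisfies $\Phi_u$ for all $u\in K$. By induction, for $u\in K$
the map $\phi_K$ extends to a partial isomorphism $\psi_u$ on
$X_v\cup K\cup F_u$ such that the set $F'_u=\psi_u(F_u)$ satisfies
\begin{equation}\label{eq:ind}
\Gamma(F'_u)\subseteq X'\cup\phi_K(K).
\end{equation}
A vertex $w\in K\setminus\{u\}$ neither lies in $F_u$ nor has a neighbor there.
Since $w$ is in the domain of $\psi_u$, it follows that
\begin{equation}\label{eq:apart}
\phi_K(w)\notin F'_u\cup\Gamma(F'_u)\qquad\mbox{for all }w\in K\setminus\{u\}.
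\end{equation}

\emph{Each $F'_u$ is an $X'$-flap containing a neighbor of $\phi(v)$.} From
\eqref{eq:ind}, \eqref{eq:apart}, and $\phi_K(u)\in F'_u$ we get
$\Gamma(F'_u)\subseteq X'$. The set $F_u$ is connected, misses $X_v$, and
contains a neighbor of $v$. The map $\psi_u$ carries these three properties over
to $F'_u$.

\emph{Different children $u,w$ give different flaps.} If their groups differ,
then $|F'_u|\ne|F'_w|$. If both lie in $K$, then $\phi_K(w)$ belongs to $F'_w$
but, by \eqref{eq:apart}, not to $F'_u$.

Different flaps are disjoint and have no edges between them, and the same holds
for the sets $F_u$. Hence $\phi$ and the restrictions $\psi_u|_{F_u}$ together
form a partial isomorphism $\psi$ on $X_v\cup F_v$, with
$\psi(F_v)=\{\phi(v)\}\cup\bigcup_uF'_u$. We have found $c_v$ flaps containing a
neighbor of $\phi(v)$, and by $B_v$ there are no others. So every neighbor of
$\phi(v)$ lies in $X'\cup\psi(F_v)$. As $\Gamma(F'_u)\subseteq X'$ for every
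child $u$, we conclude that $\Gamma(\psi(F_v))\subseteq X'$.
\end{proof}

\begin{lemma}\label{lem:rank}
$\D_2(G)<\max_v\,(|X_v|+c_v)+\log n+2$.
\end{lemma}

\begin{proof}
We show that $G$ is defined by
\[
\Phi=\bigl(\forall y\,\forall z\,L^{\emptyset}(y,z)\bigr)\wedge
\exists x_r\,\Phi_r .
\]
In $G$, assign $w$ to each $x_w$. Every $A_v$ is then true. By (T1) and (T2),
the neighbors of $v$ outside $X_v$ lie in the $c_v$ sets $F_u$, where $u$ is a
child of $v$. These sets are connected and avoid $X_v$, so $B_v$ is true by the
pigeonhole principle. Since $G$ is connected, it satisfies $\Phi$.

Conversely, let $G'$ satisfy $\Phi$. Then $G'$ is connected. Lemma
\ref{lem:main} for $v=r$ gives an isomorphism $\psi$ from $G$ onto an induced
subgraph $G'[W]$ with $\Gamma(W)\subseteq\{\psi(r)\}\subseteq W$. Therefore
$\Gamma(W)=\emptyset$ and $W=V(G')$.

The subformula $\Phi_v$ of $\Phi$ lies in the scope of exactly $|X_v|$
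quantifiers, all existential. So every chain of nested quantifiers in $\Phi$ is
contained in $\forall\forall\exists^\ell$ or in
$\exists^{|X_v|}\forall^{c_v+1}\exists^\ell$ for some $v$. The bound follows
because $|X_v|\ge1$ and $\ell<\log n+1$.
\end{proof}

It remains to count the vertices in $X_v$. Graphs with $n\le2$ are definable
with rank at most 3 and no alternation, so from now on we assume $n\ge3$. Then
$\Delta\ge2$, and we set
\begin{equation}\label{eq:R}
R(n,\Delta)=\Bigl(\frac{\Delta-1}{\log\Delta}+1\Bigr)\log n+\Delta+2
\ \le\ \Delta\log n+\Delta+2 .
\end{equation}

\begin{theorem}\label{thm:td}
Let $G$ be a connected graph.
\begin{enumerate}
\item $\D_2(G)<\td(G)+R(n,\Delta)$.
\item If $G$ is Hamiltonian, then $\D_2(G)<2\,\td(G)+\log n+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}, it suffices to estimate $|X_v|+c_v$ for a fixed $v$.
Let $r=v_1,\ldots,v_p=v$ be the vertices of $P_v$ in order, so that
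$p\le\td(G)$.

1. For $2\le i\le p$, let $m_i$ be the size of the group of $v_i$. Then
$1\le m_i\le\Delta$. Moreover, $m_i|F_{v_i}|\le|F_{v_{i-1}}|$, whence
$\prod_i m_i\le n$. By concavity of the logarithm,
$m-1\le\frac{\Delta-1}{\log\Delta}\log m$ for $1\le m\le\Delta$. Thus
\[
|X_v|+c_v=p+\sum_{i=2}^p(m_i-1)+c_v\le
\td(G)+\frac{\Delta-1}{\log\Delta}\log n+\Delta .
\]

2. Let $u$ be a vertex of $X_v\setminus P_v$ or a child of $v$. Then $u$ is
outside $P_v$ and its parent is in $P_v$, so $F_u$ is a $P_v$-flap by (T1) and
(T2). This gives $|X_v|-p+c_v$ different $P_v$-flaps. But deleting $p$ vertices
cuts a Hamilton cycle into at most $p$ paths, so there are at most $p$ such
flaps. Hence $|X_v|+c_v\le2p\le2\,\td(G)$.
\end{proof}

\begin{remark}
Part 1 holds even for $\D_1(G)$. Replace $B_v$ by the universal formula, of rank
at most $\Delta+1$, saying that $x_v$ has at most $\deg_Gv$ neighbors. The proof
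of Lemma \ref{lem:main} used $B_v$ only to show that all neighbors of $\phi(v)$
are in the image of $\psi$. The new formula ensures this too, because all
neighbors of $v$ are in the domain of $\psi$. Consequently, Theorems
\ref{thm:trees} and \ref{thm:minor} below also hold with one alternation.
\end{remark}

\section{Application to trees and Hamiltonian outerplanar graphs}\label{s:hop}

\begin{theorem}\label{thm:trees}
Every tree $G$ of maximum degree $d\ge2$ satisfies
\[
\D_2(G)<\Bigl(\frac{d-1}{\log d}+2\Bigr)\log n+d+3 .
\]
\end{theorem}

\begin{proof}
Every tree has a $\frac12$-separator consisting of one vertex, a centroid. So
$\td(G)\le\log n+1$ by Lemma \ref{lem:height}, and Part 1 of Theorem
\ref{thm:td} applies.
\end{proof}

This bound is at most $(d+2)\log n+d+2$ and therefore implies \eqref{eq:v1}. The
next theorem implies \eqref{eq:v2}.

\begin{theorem}\label{thm:hop}
Every Hamiltonian outerplanar graph $G$ satisfies
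\[
\D_2(G)<7\log n+8 .
\]
More generally, $\D_2(G)<(2t+3)\log n+2t+4$ for every Hamiltonian graph of
treewidth at most~$t$.
\end{theorem}

\begin{proof}
A graph of treewidth at most $t$ has a $\frac12$-separator of size at most
$t+1$ \cite{RS}, and so does each of its subgraphs. Lemma \ref{lem:height} gives
$\td(G)\le(t+1)(\log n+1)$, and Part 2 of Theorem \ref{thm:td} applies. For
outerplanar graphs we can take $t=2$ (see \cite{Bod}).
\end{proof}

\section{Graphs with separators of size $O(\sqrt n)$}\label{s:minor}

We use the same three separator theorems as \cite{Ver}. A graph of order $m$ has
\begin{itemize}
\item a $\frac12$-separator of size at most $h^{3/2}\sqrt m$, if it has no $K_h$
minor \cite{AST};
\item a $\frac23$-separator of size at most $\frac32\sqrt{2m}$, if it is planar
\cite{AST2};
\item a $\frac23$-separator of size at most $c_0\sqrt{gm}$, if its genus is at
most $g$, where $g\ge1$ and $c_0$ is an absolute constant \cite{GHT}.
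\end{itemize}

\begin{theorem}\label{thm:minor}
There is an absolute constant $c$ such that every connected graph $G$ satisfies
\begin{align*}
\D_2(G)&<(2+\sqrt2)\,h^{3/2}\sqrt n+R(n,\Delta)
&&\mbox{if $G$ has no $K_h$ minor,}\\
\D_2(G)&<\bigl(\tfrac92\sqrt2+3\sqrt3\bigr)\sqrt n+R(n,\Delta)
&&\mbox{if $G$ is planar,}\\
\D_2(G)&<c\sqrt{gn}+R(n,\Delta)
&&\mbox{if $G$ has genus $g\ge1$.}
\end{align*}
In particular, $\D_2(G)=O(\sqrt n)$ if $G$ excludes a fixed minor and
$\Delta=O(\sqrt n)$.
\end{theorem}

\begin{proof}
Each of the three hypotheses passes to subgraphs. For $k(m)=b\sqrt m$, the sum
in Lemma \ref{lem:height} is part of a geometric series, and so
$\td(G)\le b\sqrt n/(1-\sqrt\epsilon)$. The factor $1/(1-\sqrt\epsilon)$ equals
$2+\sqrt2$ for $\epsilon=\frac12$ and $3+\sqrt6$ for $\epsilon=\frac23$. Part 1
of Theorem \ref{thm:td} now gives the three bounds.

For the last claim, let $\Delta\le C\sqrt n$ with $C\ge1$. The function
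$(x-1)/\log x$ increases for $x>1$, so
$\frac{\Delta-1}{\log\Delta}\log n\le2C\sqrt n$. Hence $R(n,\Delta)=O(\sqrt n)$.
\end{proof}

The corresponding bounds of \cite{Ver} have the same $\sqrt n$ terms and allow
logarithmically many alternations. In place of $R(n,\Delta)$ they have
$(\Delta+2)(\log n+1)+1$ in the first case, and
$\bigl(\frac{\Delta+1}{\log(3/2)}+1\bigr)\log n+\Delta+3$ in the other two. Both
expressions exceed $R(n,\Delta)$ by \eqref{eq:R}. Thus Theorem \ref{thm:minor}
contains \eqref{eq:v3} and both its variants.

\begin{remark}
The condition $\Delta=O(\sqrt n)$ cannot be weakened. Let $G$ be a path with
$\Delta-1$ leaves attached to one end, and let $G'$ have one more leaf there.
Duplicator survives $\Delta-1$ rounds of the Ehrenfeucht game on $G$ and $G'$ by
answering a new attached leaf with a new attached leaf and copying all moves on
the path. By Ehrenfeucht's theorem (see \cite{Spe}), no sentence of rank
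$\Delta-1$ separates the two trees. Hence $\D(G)\ge\Delta$.
\end{remark}

\end{document}
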